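\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\laI}{\lambda_{\rm I}}
\newcommand{\muS}{\mu_{\rm S}}
\newcommand{\muW}{\mu_{\rm W}}
\newcommand{\XS}{X_{\rm S}}
\newcommand{\XW}{X_{\rm W}}
\newcommand{\ac}{\alpha_{\rm c}}
\newcommand{\lag}{\operatorname{lag}}

\title{The critical curve of chase-escape on Gilbert graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Interacting particle systems; chase-escape; Gilbert graph; survival; extinction; SIR epidemic}
\subjclass[2020]{Primary 60K35; secondary 60K37, 60J27}

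\begin{document}
\maketitle

\begin{abstract}
We locate the transition between global extinction and global survival for chase-escape with white knights on Gilbert graphs. Let $N$ and $M$ be the mean numbers of susceptible nodes and of white knights within range of a node. We show that the critical infection rate is of order $(1+M)/N$, uniformly over all $M>0$ and all supercritical $N$ bounded away from the percolation threshold. In particular, on dense graphs the infection can survive although it is far slower than its pursuers.

We also find the leading constant as $M\to\infty$. The critical rate is asymptotic to $M/N$ if $N\to\infty$ as well, and to $M$ times the critical rate of an SIR epidemic if $N$ is fixed. The main tools are a multi-scale bound on the local number of infections and a cell-by-cell comparison of directed percolation models.
\end{abstract}

\section{Setting and main results}

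In chase-escape, an infection spreads to susceptible nodes while a second species spreads only to infected nodes. Hinsen, Jahnel, Cali and Wary \cite{HJCW20} placed these dynamics on a Gilbert graph as a model for malware in a device-to-device network. The pursuers are devices carrying a patch, called \emph{white knights}. They proved that both extinction and survival occur, and their simulations suggest an almost linear boundary between the two phases. In this paper we determine the order of this boundary in the whole phase diagram, as well as its exact asymptotic slope.

\medskip
Let $d\ge2$ and $r>0$, and let $\XS$ and $\XW$ be independent Poisson point processes in $\R^d$ with intensities $\muS$ and $\muW$. The nodes are the points of $\XS\cup\XW$ and the origin $o$. Two nodes are neighbors if their distance is less than $r$. At time zero, $o$ is infected, the nodes of $\XS$ are susceptible and those of $\XW$ are white knights. Afterwards,
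\begin{enumerate}
\item a susceptible node is infected at rate $\laI$ times its number of infected neighbors, and
\item an infected node is \emph{patched}, that is, becomes a white knight, at a rate equal to its number of white-knight neighbors.
\end{enumerate}
Only finitely many nodes are infected in finite time \cite[Proposition 1.1]{HJCW20}. We write $\P$ for the joint law of network and dynamics. \emph{Global survival} is the event $G$ that infinitely many nodes are ever infected. It is impossible if $\muS$ is below the percolation threshold $\mu_r^{\rm c}$ of the Gilbert graph.

With $\kappa_r$ the volume of the ball $B_r(o)$, put
\[
N=\muS\kappa_r\qquad\text{and}\qquad M=\muW\kappa_r .
\]
Since $\P(G)$ is not known to be monotone in any parameter, we work with two critical rates,
\[
\lambda^-=\inf\{\laI>0\colon \P(G)>0\}\ \le\ \lambda^+=\sup\{\laI>0\colon \P(G)=0\}.
\]
For $\muS>\mu_r^{\rm c}$ and $\muW>0$, it is shown in \cite[Theorems 1.2 and 1.3]{HJCW20} that
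\begin{equation}\label{known}
\frac1{4N}<2N-1-2\sqrt{N^2-N}\le\lambda^-\le\lambda^+<\infty,
\end{equation}
and that $\P(G)=0$ if $\muW$ is large enough in terms of $\laI$ and $\muS$. Neither the upper bound nor the last statement comes with a rate. Our first result gives matching bounds.

\begin{thm}[Order of the critical curve]\label{thm-order}
For every $\mu_0>\mu_r^{\rm c}$ there are $0<c<C<\infty$ such that, for all $\muS\ge\mu_0$ and all $\muW>0$,
\[
c\,\frac{1+M}{N}\le\lambda^-\le\lambda^+\le C\,\frac{1+M}{N}.
\]
\end{thm}

Thus the lower bound in \eqref{known} has the correct order when $M$ is bounded, and is too small by a factor of order $M$ otherwise. The theorem also shows that $\lambda^+<1$ once $N$ is a large multiple of $1+M$. The infection then escapes even though it crosses each edge more slowly than the white knights do. The next result identifies the constant on dense graphs.

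\begin{thm}[Dense networks]\label{thm-dense}
For every $\eps\in(0,1)$ there is $C=C(d,\eps)<\infty$ such that the following holds for all $\muS,\muW>0$.
\begin{enumerate}
\item If $\laI N\le(1-\eps)M-C$, then $\P(G)=0$.
\item If $\laI N\ge(1+\eps)M+C$ and $N\ge C$, then $\P(G)>0$.
\end{enumerate}
In particular, $\lambda^\pm N/M\to1$ as $\min\{M,N\}\to\infty$.
\end{thm}

No relation between $M$ and $N$ is needed here. Part (2) remains true if $\XW$ is replaced by a single white knight at any point of $B_r(o)$, see Proposition~\ref{prop-surv}.

\medskip
For fixed $\muS$, the slope of the critical curve is given by the SIR epidemic on the Gilbert graph of $\XS\cup\{o\}$, with infection rate $\alpha$ and removal rate one. Give each node $v$ an exponential lifetime $\zeta_v$ of mean $\alpha$, and each directed edge $(v,u)$ an exponential variable $e_{vu}$ of mean one, all independent. Call $(v,u)$ \emph{open} if $e_{vu}<\zeta_v$. The epidemic reaches exactly the endpoints of open paths from $o$. Let $\ac(\muS)$ be the infimum of those $\alpha$ for which it reaches infinitely many nodes with positive probability.

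\begin{thm}[Slope of the critical curve]\label{thm-slope}
For every $\muS>\mu_r^{\rm c}$ we have $0<\ac(\muS)<\infty$ and
\[
\lim_{\muW\uparrow\infty}\frac{\lambda^-}{M}=\lim_{\muW\uparrow\infty}\frac{\lambda^+}{M}=\ac(\muS).
\]
\end{thm}

This confirms, asymptotically, the linear dependence predicted in \cite[Section 2]{HJCW20}. The heuristic given there names the contact process as the limiting model. The limit is an SIR epidemic instead, because a patched node is never susceptible again.

Two questions remain open. We do not prove that $\lambda^-=\lambda^+$, only that their ratio is bounded, and that it tends to one in the limits above. We also do not identify the leading constant when $M$ stays bounded.

\medskip
Section~\ref{sec-strategy} reviews related work and reduces the theorems to a few propositions. These are proved in Section~\ref{sec-proofs}.

\section{Strategy of proofs}\label{sec-strategy}

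The critical rate of chase-escape is known on regular trees \cite{Ko05} and on Galton--Watson trees \cite{Bo14}. Durrett, Junge and Tang \cite{DJT20} observed that the tree value is a lower bound on other graphs, which is the origin of \eqref{known}. See \cite{BHJR22} for the configuration model and \cite{CHJW24} for mobile devices. Much less is known about survival in the presence of short cycles. A conjecture attributed to Martin, supported by the simulations of \cite{TKL18}, says that the critical rate on $\Z^2$ is less than one, and it is conjectured in \cite{DJT20} that the critical rate on $\Z^d$ tends to zero as $d\to\infty$. Theorem~\ref{thm-dense} proves an analogue for dense Gilbert graphs, but does not settle the lattice conjectures.

The work closest to Theorem~\ref{thm-slope} is that of Bailey et al.\ \cite{B+25}. They let infected nodes convert spontaneously and show, on bounded-degree graphs with a non-trivial site percolation threshold, that the critical rate is of the order of the conversion rate when the latter is large. They ask whether the ratio converges. Multi-scale arguments for other non-monotone competition models can be found in \cite{SS19,FS21}.

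The survival proof in \cite{HJCW20} treats every neighbor of an infected node as a white knight, and so it needs $\laI$ to be large. Our starting point is that only initial knights and previously infected nodes can patch. We show that the number of nodes ever infected in a bounded region rarely exceeds $(\laI N)^{1+o(1)}$ when $\laI N$ is large, however large $N$ is. The reason is that white knights cross a crowded region much faster than the infection does. With this bound, both survival and extinction can be read off from inequalities for the final configuration, and no monotonicity is needed.

\medskip
From now on $r=1$, which is no loss by scaling. For $p\in B_1(o)$, let $\P^p$ be the law of the model with one additional white knight at $p$.

\begin{lem}[One adjacent knight]\label{lem-knight}
Let $\muW>0$. If $\P^p(G)>0$ for all $p$, then $\P(G)>0$. If $\P^p(G)=0$ for all $p$, then $\P(G)=0$.
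\end{lem}

We now discretize space. Given $\eta\in(0,1/100)$, tile $\R^d$ by cubes of side $a$ centered at the points of $a\Z^d$. We call them \emph{cells} and identify them with their centers. Let $\sigma=a\sqrt d$ and $q=a^d/\kappa_1$, and write
\[
x\approx y\ \text{ if }|x-y|\le1-\sigma,\qquad x\sim y\ \text{ if }|x-y|\le1+\sigma .
\]
Both relations are reflexive. Nodes in cells $x\approx y$ are almost surely neighbors, and neighbors always lie in cells $x\sim y$. Let $n_-$ and $n_+$ be the numbers of cells $y\approx0$ and $y\sim0$. We fix $a=a(d,\eta)$ so small that
\[
\sigma\le1/10\qquad\text{and}\qquad1-\eta\le qn_-\le qn_+\le1+\eta .
\]
Let $\La(x,R)$ be the set of cells $y$ with $|y-x|\le R$.

Rescale time so that infections cross an edge at rate $1/N$. Patches then cross an edge at rate
\[
\nu=1/(\laI N).
\]
For infections we use the construction of Sellke \cite{Se83}. Each node of $\XS$ has an exponential \emph{resistance} of mean $N$, and is infected when the time integral of its number of infected neighbors reaches this value. The resistances in a cell $x$ form a Poisson process on $[0,\infty)$ with intensity $qe^{-u/N}du$, whose counting function we denote by $\Pi_x$. Adding independent points gives a Poisson process $\bar\Pi_x\ge\Pi_x$ of rate $q$.

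For patches we use a random time change \cite[Chapter 6]{EK86}. Let $\Gamma_x(k)$, $k\ge0$, be the partial sums of independent exponential variables of mean one. Let $D_x(t)$ be the total patch rate of the nodes in $x$, integrated over $[0,t]$. The $k$-th patch in $x$ happens when $D_x$ reaches $\Gamma_x(k)$, and the patched node is chosen at random in proportion to the individual rates. The \emph{data} of $x$ are its nodes, their resistances, $\bar\Pi_x$ and $\Gamma_x$. Different cells have independent data.

Let $b_x(t)$ be the number of nodes of $x$ infected up to time $t$, including those already patched, with $b_x(t)=0$ for $t<0$. Let $\ell_x(t)$ be the total time that nodes of $x$ have spent infected up to time $t$. By construction,
\begin{equation}\label{basic}
\Pi_x\Big(\sum_{y\approx x}\ell_y(t)\Big)\le b_x(t)\le b_x(0)+\bar\Pi_x\Big(\sum_{y\sim x}\ell_y(t)\Big)
\qquad\text{and}\qquad D_x(t)\le\Gamma_x(b_x(t)).
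\end{equation}
The last inequality is an equality if $x$ has no infected node at time $t$. We call $x$ \emph{visited} if $b_x(\infty)\ge1$.

Our estimates fail near atypical data, and we keep track of this as follows. A \emph{defect family} consists of radii $r_j\ge2$, with $j$ in a countable set, and events $F(z,j)$ that are determined by the data in $\La(z,r_j)$, one for each cell $z$ and each $j$. Its \emph{cost} is
\[
\sum_jr_j^{2d+2}\sup_z\P^p(F(z,j)).
\]
A cell is \emph{spoiled} if it lies in $\La(z,r_j)$ for some $F(z,j)$ that occurs. Costs add when families are merged, and doubling all radii multiplies the cost by a constant.

\begin{lem}[Defects do not percolate]\label{lem-defect}
There are $c,C>0$, depending only on $d$ and $a$, with the following property. If the cost is $w\le c$, then for every cell $x$ and every $n\ge0$, the probability that a $\sim$-path of spoiled cells leads from $x$ to a cell at distance at least $n$ is at most $Cw(1+n)^{-2}$.
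\end{lem}

The central estimate is the following.

\begin{prop}[Height bound]\label{prop-height}
Fix $\delta\in(0,1/2)$ and $\eta\le\delta/100$. Let $H$ be large, and let $N>0$, $M\ge0$ and $\nu\ge H^{\delta-1}$. Add a white knight at $p\in B_1(o)$, and start with at most $H/2$ infected nodes, all in the cell $0$ and including $o$. Then there is a defect family, with all radii at least $\log^4H$, for which every cell with $b_x(\infty)>H$ is spoiled. Its cost tends to zero as $H\to\infty$, uniformly in $N$, $M$, $\nu$ and $p$.
\end{prop}

It has two consequences, in which $\eps\in(0,1)$ and $p\in B_1(o)$ are arbitrary and $\muW=0$ is allowed.

\begin{prop}[Extinction]\label{prop-ext}
There is $C=C(d,\eps)$ such that $\P^p(G)=0$ if $M\ge C$ and $\nu M\ge1/(1-\eps)$.
\end{prop}

\begin{prop}[Survival]\label{prop-surv}
There is $C=C(d,\eps)$ such that $\P^p(G)>0$ if $\min\{N,1/\nu\}\ge C$ and $\nu M\le1/(1+\eps)$.
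\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-dense}]
Since $1/\nu=\laI N$, this follows from Propositions~\ref{prop-ext} and~\ref{prop-surv} and Lemma~\ref{lem-knight}.
\end{proof}

For bounded $N$, we enclose the infection between two SIR epidemics that are perturbed on a sparse set of cells. In the spirit of Aizenman and Grimmett \cite{AG91}, we show that a small change of $\alpha$ outweighs the perturbation. This yields the following.

\begin{prop}[Comparison with the SIR epidemic]\label{prop-sir}
Let $\mu>\mu_1^{\rm c}$. Then $0<\ac(\mu)<\infty$, and for every $\alpha_0>0$ there is $C=C(d,\mu,\alpha_0)$ such that the following holds.
\begin{enumerate}
\item If $\alpha_0<\ac(\mu)$, $\muS=\mu$, $M\ge C$ and $\laI\le\alpha_0M$, then $\P(G)=0$.
\item If $\alpha_0>\ac(\mu)$, $\muS\ge\mu$ and $\laI\ge\alpha_0(M+N)+C$, then $\P(G)>0$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm-order} and~\ref{thm-slope}]
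Theorem~\ref{thm-slope} follows from Proposition~\ref{prop-sir} with $\mu=\muS$. For Theorem~\ref{thm-order}, let $C_0$ be the constant of Theorem~\ref{thm-dense} for $\eps=1/2$. Together with \eqref{known}, we get
\[
N\lambda^-\ge\max\{1/4,\,M/2-C_0\}\ge c(1+M).
\]
If $N\ge C_0$, then $N\lambda^+\le3M/2+C_0$. If $N<C_0$, then Proposition~\ref{prop-sir}(2) with $\mu=\mu_0$ gives $N\lambda^+\le C(1+M)$.
\end{proof}

\section{Proofs}\label{sec-proofs}

The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on $d,\eps,\delta,\eta$, but not on $N,M,\nu,H,p$. We use the Mecke formula for Poisson processes \cite[Chapter 4]{LP17} freely.

\begin{proof}[Proof of Lemma~\ref{lem-knight}]
The first claim follows from
\[
\E\big[\#(\XW\cap B_1(o))\one_G\big]=\muW\int_{B_1(o)}\P^p(G)\,dp .
\]
For the second we use the restart argument of \cite[Proposition 2.3]{HJCW20}. Consider the stationary network, without $o$. By the identity above and the Mecke formula, almost every network has the following property: from any node $v\in\XS$ with a neighbor in $\XW$, the probability of global survival is zero.

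Now start from an arbitrary node of $\XS$. We may assume that its cluster in the Gilbert graph of $\XS$ is infinite. This cluster almost surely contains nodes $v$ as above. No patch occurs before one of them is infected, so this happens at a finite time. At that time the infected nodes form a finite connected set containing such a node $v$. The process started from $v$ reaches the same state with positive probability, so survival from this state has probability zero. The Mecke formula now gives $\P(G)=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-defect}]
We count chains of balls, as is customary for the Boolean model \cite{Ha85}. Cover the path by finitely many balls of occurring defects. By the Vitali covering lemma, there is a disjoint subfamily whose triples cover the path. Hence there are disjoint balls of occurring defects, with centers $z_1,\dots,z_m$ and radii $s_1,\dots,s_m$, such that
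\[
|z_1-x|\le3s_1,\qquad|z_{i+1}-z_i|\le4(s_i+s_{i+1}),\qquad1+n\le9\sum_is_i\le9\prod_is_i .
\]
Given the radii, there are at most $\prod_iCs_i^{2d}$ choices of centers, and for each choice the $m$ events are independent. Inserting the factor $81(1+n)^{-2}\prod_is_i^2\ge1$, we bound the probability by $81(1+n)^{-2}\sum_{m\ge1}(Cw)^m$.
\end{proof}

We next prepare the proof of Proposition~\ref{prop-height}, and work under its hypotheses on the initial state. Let $s_x$ be the number of nodes of $\XS\cup\{o\}$ in $x$. For $A\ge1$, call $x$ \emph{$A$-regular} if $s_x\le N$ and
\[
\Pi_x(u)\ge(1-\eta)qu-A\ \ (u\le\eta N),\qquad\bar\Pi_x(u)\le2qu+A\ \ (u\ge0),\qquad|\Gamma_x(k)-k|\le\eta k+A\ \ (k\ge0).
\]
By exponential martingale bounds, this fails with probability at most $C(e^{-cA}+e^{-cN})$. Put $c_0=\eta q/4$. If $x$ is $A$-regular and $A\le c_0N$, then \eqref{basic} gives
\begin{equation}\label{birth}
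b_x(t)>c_0N\qquad\text{or}\qquad b_x(t)\ge(1-\eta)q\sum_{y\approx x}\ell_y(t)-A .
\end{equation}
In particular, if a cell $y\approx x$ has at least $k$ infected nodes throughout $[t,t+u]$, then
\begin{equation}\label{spread}
b_x(t+u)\ge\min\{c_0N,\ qku/2-A\}.
\end{equation}

Let $T_x$ be the first time at which $x$ contains an infected node, and $U_x$ the first time at which it contains a white knight. After $U_x$, while $x$ has exactly $k$ patched nodes, $D_x$ grows at least $\nu\max\{k,1\}$ times as fast as $\ell_x$. So, for $A$-regular $x$, summation by parts gives
\begin{equation}\label{after}
\ell_x(\infty)-\ell_x(U_x)\le\frac2\nu\sum_{k=1}^{b_x(\infty)}\frac{\Gamma_x(k)-\Gamma_x(k-1)}k\le\frac C\nu\big(A+\log(1+b_x(\infty))\big).
\end{equation}

For an integer $L\ge3$, the matrix $(q\one\{x\approx y\})$ indexed by $\La(z,L)$ is symmetric, non-negative and irreducible. Let $\theta_L$ be its largest eigenvalue and $\phi_L>0$ the associated eigenvector with sum one. Testing with the constant vector shows that
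\begin{equation}\label{perron}
\theta_L\ge(1-\eta)\Big(\frac{L-2}{L+1}\Big)^d .
\end{equation}
Until the end of the proof of Proposition~\ref{prop-height}, fix $L$ with $\theta_L\ge1-2\eta$, and put
\[
\gamma=\frac{\delta}{100L},\qquad h=H^{1-\delta/2},\qquad\tau=H^{-3\gamma},\qquad U^*_x=\min_{y\in\La(x,L)}U_y .
\]
Because of the knight at $p$, we have $U_0^*=0$. The next lemma says that knights enter crowded cells very quickly, and that the infection grows at almost unit rate in their absence.

\begin{lem}[Local dynamics]\label{lem-local}
There are $c_1,C_1>0$ such that the following holds for large $H$. Suppose that $N\ge H$, $\nu\ge H^{\delta-1}$ and $1\le A\le\log^2H$, and that all cells of $\La(x,3L)$ are $A$-regular.
\begin{enumerate}
\item[(a)] If $b_x(t)\ge h$ and $U_y\le t$ for some $y\in\La(x,2L)$, then $U_x\le t+\tau$.
\item[(b)] If $t\ge T_x+C_1(A+\log H)$, then $U_x\le t$ or $b_x(t)\ge h$.
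\item[(c)] If $b_x(t)\ge1$, $u\ge0$ and $t+u+C_1A<U_x^*$, then
\[
b_x(t+u+C_1A)\ge\min\{c_1N,\ b_x(t)e^{(1-3\eta)u}\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Note that before $U_y$, all nodes counted by $b_y$ are still infected.

(a) Subdividing the segment from $x$ to $y$ gives cells $x=x_0\approx x_1\approx\dots\approx x_{4L}=y$ in $\La(x,3L)$. Let $u=\tau/(8L)$, and let $j$ be the least index with $U_{x_j}\le t+\tau/2$. By \eqref{spread} and induction, $b_{x_i}(t+iu)\ge h(qu/4)^i$ for $i<j$. Hence, at any time after $t+\tau/2$ at which $x_{i+1}$ contains a knight and $x_i$ does not, the patch rate in $x_i$ is at least $\nu h(qu/4)^{4L}$. Since
\[
u\,\nu h(qu/4)^{4L}\ge cH^{\delta/2-3\gamma(4L+1)}\ge H^{\delta/4}\ge\Gamma_{x_i}(1),
\]
the knights pass from $x_{i+1}$ to $x_i$ within time $u$. They reach $x$ by time $t+\tau/2+4Lu=t+\tau$.

(b) Between $T_x$ and $U_x$, as long as $b_x<h$, \eqref{birth} gives $\ell_x'=b_x\ge\max\{1,\,q\ell_x/2-A\}$. After time $4A/q$ we therefore have $\ell_x'\ge q\ell_x/4\ge1$, and $b_x$ reaches $h$ within a further time $(4/q)\log H$.

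(c) Let $k=b_x(t)$, $u_0=C_1A-1$ and $t'=t+u_0+u$. Suppose first that $b_y(t')\le c_0N$ for all $y\in\La(x,L)$, and put $Z=\sum_{y\in\La(x,L)}\phi_L(y)\ell_y$. By \eqref{birth}, up to time $t'$ we have
\[
Z'=\sum_y\phi_L(y)b_y\ge(1-\eta)\theta_LZ-A\ge(1-3\eta)Z-A .
\]
Since $Z(t+u_0)\ge\phi_L(x)ku_0$, it follows that
\[
\max_yb_y(t')\ge\big((1-3\eta)\phi_L(x)ku_0-A\big)e^{(1-3\eta)u}.
\]
So in any case some $y\in\La(x,L)$ has $b_y(t')\ge\min\{c_0N,\,C_2Ake^{(1-3\eta)u}\}$, where $C_2$ can be made as large as we wish by increasing $C_1$. Join $y$ to $x$ by a $\approx$-path of bounded length in $\La(x,L)$, and apply \eqref{spread} along it during $[t',t'+1]$. If $C_2$ is large, each step loses only a constant factor, and the claim follows.
\end{proof}

For upper bounds we use a pure birth process. It depends on a cell $y$, numbers $R\ge4$ and $\Delta,H'>0$, and a bounded function $g\ge0$ on $[0,\Delta]$. On the \emph{rim} $\La(y,R)\setminus\La(y,R-2)$ we set $\bar b_x\equiv H'$. For $x\in\La(y,R-2)$ and $s\in[0,\Delta]$ we let
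\[
\bar b_x(s)=\bar\Pi_x\Big(\int_0^s\sum_{x'\sim x}\big(\bar b_{x'}(s')+g(\Delta-s')\big)\,ds'\Big).
\]
This process is determined by the data in $\La(y,R)$. Its mean solves a linear differential equation whose matrix has row sums at most $1+\eta$. At least $R/2-1$ steps separate the rim from $y$. Hence
\begin{equation}\label{mean}
\E\,\bar b_y(\Delta)\le H'\sum_{k\ge R/2-1}\frac{(2\Delta)^k}{k!}+2\int_0^\Delta g(v)e^{(1+\eta)v}\,dv .
\end{equation}
For $V\subset\La(y,R)$, let $\partial V$ be the set of cells in $\La(y,R)\setminus V$ that are $\sim$-adjacent to $V$. The upper bound in \eqref{basic} and induction over the infection times give the following pathwise comparison.
\begin{equation}\label{compare}
\parbox{0.87\textwidth}{Let $y\in V$ and $0\notin V$. Suppose that $T_x>t-\Delta$ on $V\cup\partial V$, that $b_x(t)\le H'$ on $V$, and that $b_x(t-v)\le g(v)$ for $x\in\partial V$ and $v\in[0,\Delta]$. Then $b_y(t)\le\bar b_y(\Delta)$.}
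\end{equation}
Indeed, a cell of $V$ off the rim has all its $\sim$-neighbors in $V\cup\partial V$, so the argument of its $\bar\Pi_x$ in \eqref{basic} is zero at time $t-\Delta$.

For a visited cell, let $\lag(x)=\max\{U_x-T_x,0\}$. The next lemma shows that the knights keep up with the infection, even if there is only one of them initially.

\begin{lem}[Lag bound]\label{lem-lag}
Let $N$ be large and $\nu\ge N^{\delta-1}$. There is a defect family, with radii at least $N$ and with cost tending to zero as $N\to\infty$, for which every visited cell with $\lag(x)>\frac18\log^3N$ is spoiled.
\end{lem}

\begin{proof}
We use Lemma~\ref{lem-local} with $H=N$ and $A=\log^2N$. Let $R=\log^2N$. Call $x$ \emph{good} if all cells of $\La(x,2R)$ are $A$-regular and the birth process around $x$ with $\Delta=2$, $H'=N$ and $g=0$ satisfies $\bar b_x(2)=0$. Otherwise call $x$ \emph{bad}. By \eqref{mean}, $x$ is bad with probability at most $e^{-c\log^2N}$. Call a visited cell \emph{late} if its lag exceeds $\frac18\log^3N$. We describe two ways of stepping backwards in time.

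\emph{General step.} Put $Y_x=N\Gamma_x(s_x)$. Let $x\ne0$ be visited. The first infected node of $x$ has, at time $T_x$, an infected neighbor $v$ in a cell $x'\sim x$ with $T_{x'}<T_x$. After time $\max\{U_{x'},T_x\}$, the patch rate in $x'$ is at least $\nu\ge1/N$ for as long as $v$ is infected. So $v$ is patched within time $Y_{x'}$, and then $x$ contains a knight within a further time $Y_x$. Thus
\begin{equation}\label{general}
\lag(x)\le\lag(x')+Y_x+Y_{x'},\qquad\text{and similarly}\qquad\lag(0)\le Y_0 .
\end{equation}
In particular, all lags are finite.

\emph{Good step.} Let $x$ be good and late. Let $V$ be the $\sim$-component of $x$ in $\{y\in\La(x,R)\colon T_y\le T_x\}$, and let $t=U_x-1$. By Lemma~\ref{lem-local}(b), every $y\in V$ has $U_y\le t$ or $b_y(t)\ge h$. If $U_y^*\le t$ for some $y\in V$, then Lemma~\ref{lem-local}(a), applied along a path in $V$, gives $U_x\le t+\tau\#V<U_x$, which is absurd. Hence $U_y>U_x-1$ on $V$, and $0\notin V$. If $T_y>T_x-2$ for all $y\in V$, then \eqref{compare} at time $T_x$ gives $1\le b_x(T_x)\le\bar b_x(2)=0$. So there is $x'\in V$ with $T_{x'}\le T_x-2$, and it satisfies
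\[
\lag(x')\ge\lag(x)+1 .
\]

Now start from a late cell $z$. Take good steps from good cells and general steps from bad cells. Stop at the first cell that is not late, or at the cell $0$ if it is late, in which case it is bad. The times $T$ decrease strictly, so the chain is finite and self-avoiding. Let
\[
\xi_x=\one\{x\text{ is bad}\}\Big(1+\sum_{y\sim x}Y_y\Big),
\]
and let $S$ be the sum of $\xi$ over the chain. By \eqref{general} and the stopping rule, the number of good steps is less than the sum of $\xi_x-1$ over the bad cells of the chain. So $S>0$, and there are at most $S$ steps, each of length at most $R$.

Split all cells into at most $CR^d$ classes such that distinct cells of a class are more than $4R$ apart. Within a class the variables $\xi_x$ are independent. One class carries a part $S'\ge S/(CR^d)$ of $S$, and $RS\le NS'$ for large $N$. Therefore, for some integer $j\ge0$, the following event $F(z,j)$ occurs: there are distinct bad cells $u_1,\dots,u_m$ in one class such that, with $u_0=z$,
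\[
\sum_{i=1}^m\xi_{u_i}\ge2^j\qquad\text{and}\qquad\sum_{i=1}^m|u_i-u_{i-1}|\le N2^{j+1}.
\]
We give this event the radius $r_j=N2^{j+2}$.

The sum $\sum_{y\sim x}Y_y/N$ consists of standard exponential variables, whose number is at most one plus a Poisson variable of mean at most $2N$. Hence $\E e^{2\xi_x/N^3}\le2$ for large $N$, and by the Cauchy--Schwarz inequality
\[
w:=\sup_x\E\big[e^{\xi_x/N^3};\,x\text{ is bad}\big]\sum_{v\in a\Z^d}e^{-|v|/(4N^4)}\le CN^{4d}e^{-c\log^2N}.
\]
On $F(z,j)$ we have $N^{-3}\sum_i\xi_{u_i}-(4N^4)^{-1}\sum_i|u_i-u_{i-1}|\ge2^{j-1}N^{-3}$. Summing Markov's inequality over all sequences gives
\[
\P^p(F(z,j))\le e^{-2^{j-1}/N^3}\sum_{m\ge1}w^m .
\]
So the cost is at most $N^Ce^{-c\log^2N}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-height}]
We first treat a single scale $H\le N$. Put
\[
A=\sqrt{\log H},\qquad R=\log^4H,\qquad\Delta=\log^3H,\qquad H'=H^{1+\gamma},\qquad h_1=H^{1-\delta/4},
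\]
and $g(v)=he^{C_1A-(1-3\eta)v}\one\{v\le2\log H\}$. Let $F_H(z)$ be the event that some cell of $\La(z,2R)$ is not $A$-regular, or that for some $y\sim z$ the birth process around $y$ has $\bar b_y(\Delta)>h_1$. For large $H$, \eqref{mean} gives
\[
\E\,\bar b_y(\Delta)\le1+4(\log H)\,he^{C_1A}H^{8\eta}\le H^{1-3\delta/8}.
\]
Hence $\P^p(F_H(z))\le e^{-c\sqrt{\log H}}$.

\medskip
\emph{Claim. Suppose that $F_H(z)$ does not occur, and that every visited cell $x\in\La(z,R+2)$ satisfies $b_x(\infty)\le H'$ and $U_x^*\le T_x+\Delta$. Then $b_z(\infty)\le H$.}

Let $y\sim z$ be visited. Put $\tau'=(1+\#\La(y,R))\tau$ and $t=U_y^*-\tau'$. We first show that
\begin{equation}\label{early}
b_y(t)\le h_1 .
\end{equation}
We may assume that $b_y(t)\ge h$. Let $V$ be the $\sim$-component of $y$ in $\{x\in\La(y,R)\colon b_x(t)\ge h\}$. Every $x\in V\cup\partial V$ has $U_x^*>t$. Otherwise, at time $t$ some cell within distance $2L$ of $V$ would contain a knight, and Lemma~\ref{lem-local}(a) along a path in $V$ would give $U_y\le t+\tau\#V<U_y^*$. It follows that $0\notin V$ and that $T_x>t-\Delta$ on $V\cup\partial V$.

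For $x\in\partial V$ we have $b_x(t)<h<c_1N$ and $t<U_x^*$. Lemma~\ref{lem-local}(c), started at time $t-v$, then shows that
\[
b_x(t-v)\le he^{C_1A-(1-3\eta)v}
\]
for $v\ge C_1A$. For smaller $v$ this is trivial. The right side is less than one if $v>2\log H$, so $b_x(t-v)\le g(v)$ for all $v$. Now \eqref{compare} gives $b_y(t)\le\bar b_y(\Delta)\le h_1$, which is \eqref{early}.

Let $t_1\in(t,\infty]$ be the first time at which $b_y$ exceeds $h_1$. By \eqref{birth}, $\ell_y(t_1)\le Ch_1$. If $t_1<\infty$, apply Lemma~\ref{lem-local}(a) at time $\max\{t_1,U_y^*\}\le t_1+\tau'$ to get $U_y\le t_1+2\tau'$. In either case, \eqref{after} yields
\[
\ell_y(\infty)\le Ch_1+2\tau'H^{1+\gamma}+CH^{1-\delta}\log H\le H^{1-\gamma}.
\]
By \eqref{basic} and regularity, $b_z(\infty)\le H/2+2qn_+H^{1-\gamma}+A\le H$. This proves the claim.

\medskip
If $H\le\sqrt N$, then the hypothesis $U_x^*\le T_x+\Delta$ of the claim follows from the other two. Indeed, if it failed, Lemma~\ref{lem-local}(c) with $t=T_x$ and $u=2\log H$ would give $b_x(\infty)>H'$. If $\sqrt N<H\le N$, it can fail only when $\lag(x)>\frac18\log^3N$. Finally, for $H>N$ we define $F_H(z)=\{s_z>H\}$, which has probability at most $e^{-cH}$.

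Now put $H_k=H^{(1+\gamma)^k}$ and $R_k=\log^4H_k$. Suppose that $b_x(\infty)>H$, and let $z_0=x$. Given $z_k$ with $b_{z_k}(\infty)>H_k$, one of the following holds.
\begin{enumerate}
\item The event $F_{H_k}(z_k)$ occurs.
\item $\sqrt N<H_k\le N$, and a visited cell of $\La(z_k,R_k+2)$ has lag larger than $\frac18\log^3N$.
\item $H_k\le N$, and some $z_{k+1}\in\La(z_k,R_k+2)$ has $b_{z_{k+1}}(\infty)>H_{k+1}$.
\end{enumerate}
Iterating, we arrive at (1) or (2) for some $k$. As the $R_k$ grow geometrically, $|x-z_k|\le CR_k$.

Take the events $F_{H_k}(z)$, $k\ge0$, with radii $C'R_k$ for a large constant $C'$. If $H\le N$, add the family of Lemma~\ref{lem-lag} with doubled radii. Then $x$ is spoiled in both cases, since in case (2) the cell with large lag is within distance $C\log^4N\le N$ of $x$. The cost of the first family is at most $C\sum_kR_k^{2d+2}e^{-c\sqrt{\log H_k}}$, which tends to zero as $H\to\infty$. So does the cost of the second, because it is only present when $N\ge H$.
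\end{proof}

In the next two proofs, $m_y$ is the number of initial white knights in the cell $y$. We double the radii of the family in Proposition~\ref{prop-height}. Then $b_x(\infty)\le H$ for every cell $x$ within distance $\log^4H$ of an unspoiled cell.

\begin{proof}[Proof of Proposition~\ref{prop-ext}]
Take $\delta=1/4$, $\eta=\eps/400$ and $H=M^2$, so that $\nu\ge1/M\ge H^{\delta-1}$. Put $R=\log^2H$ and $\omega=(1-2\eta)/(1-\eps)$. Given $z$, let $(\hat b_x)$ be the least solution of
\[
\hat b_x=\bar\Pi_x\Big(\omega^{-1}\sum_{y\sim x}\Gamma_y(\hat b_y)\Big),\qquad x\in\La(z,R-2),
\]
with $\hat b_x=\lceil H\rceil$ on the rim $\La(z,R)\setminus\La(z,R-2)$.

This solution is the total progeny of a multi-type branching process. An individual in $y$ takes the next unused increment of $\Gamma_y/\omega$ as its lifetime. Its children in a cell $x\sim y$ off the rim are the points of $\bar\Pi_x$ in the next unused interval of that length. The mean number of children is at most $(1+\eta)/\omega\le1-\eps/2$. Hence
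\[
\P^p(\hat b_z\ge1)\le CR^dH(1-\eps/2)^{R/2-1}.
\]
Let $F(z)$ be the event that $\hat b_z\ge1$, or that $\sum_{y\approx x}m_y<(1-2\eta)M$ for some $x\in\La(z,R)$. The second alternative has probability at most $CR^de^{-cM}$. Add these events, with radius $R+2$, to the defect family. The total cost tends to zero as $M\to\infty$.

Let $z$ be unspoiled, with $|z|>R$. Every infected node in $\La(z,R)$ is patched at rate at least $\omega$, so $\omega\ell_y(t)\le\Gamma_y(b_y(t-))$ there by \eqref{basic}. On the rim, $b_y(\infty)\le H$. Induction over the infection times gives $b_x(\infty)\le\hat b_x$ on $\La(z,R)$, so $z$ is not visited.

On $G$, the visited cells contain an infinite self-avoiding $\sim$-path, and all but finitely many of its cells are therefore spoiled. For large $M$ this has probability zero by Lemma~\ref{lem-defect}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-surv}]
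Choose an integer $L_1\ge3$ with $\big(\frac{L_1-2}{L_1+1}\big)^d\ge\frac1{1+\eps/2}$, and put $\delta=1/(40L_1)$. Then choose $\eta\le\delta/100$ so small that, with $\omega=(1+\eps)^{-1}+3\eta$,
\[
\Theta:=\frac{(1-\eta)^3}{(1+\eps/2)\,\omega}>1 .
\]
Let $Q=\min\{N,1/\nu\}$, $H=\nu^{-1/(1-\delta)}$ and $A=\log Q$. Let $F(z)$ be the event that some $x\in\La(z,3L_1)$ is not $A$-regular or has $\nu\sum_{y\sim x}m_y>\omega-\eta$. Its probability is at most $CQ^{-c}$. Add these events, with radius $4L_1$, to the defect family. The total cost tends to zero as $Q\to\infty$.

With probability tending to one, $s_0\ge Q^{1/4}$. In that case we start with $\lceil Q^{1/4}\rceil$ infected nodes in the cell $0$, namely those closest to $o$. Given the network, the original process reaches this state with positive probability. So it suffices to prove that the modified process survives with positive probability.

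Suppose that only finitely many nodes are ever infected. They form a connected set that is adjacent to the knight at $p$, so all of them are eventually patched. Write $b_x=b_x(\infty)$ and $\ell_x=\ell_x(\infty)$. For $A$-regular $x$, the equality case of \eqref{basic} gives
\begin{equation}\label{life}
(1-\eta)b_x-A\le\Gamma_x(b_x)=D_x(\infty)\le\nu\ell_x\sum_{y\sim x}(m_y+b_y).
\end{equation}
Call $x$ \emph{populated} if $b_x\ge Q^{1/4}$. We claim that, for large $Q$, an unspoiled cell $z$ next to a populated cell is itself populated. There are two cases.

Suppose first that $b_x\le Q^{1/2}$ on $\La(z,L_1+2)$. For $x\in\La(z,L_1)$, the right side of \eqref{life} is then at most $\omega\ell_x$, and $b_x\le c_0N$. So \eqref{birth} gives
\[
b_x\ge\frac{(1-\eta)^2}{\omega}\,q\sum_{y\in\La(z,L_1)\colon y\approx x}b_y-CA .
\]
Multiply by $\phi_{L_1}(x)$, sum over $x$ and use \eqref{perron}. This gives $(\Theta-1)\sum_x\phi_{L_1}(x)b_x\le CA$. Hence $b_x\le C\log Q$ throughout $\La(z,L_1)$, which contradicts the presence of a populated cell.

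So there is $x_0\in\La(z,L_1+2)$ with $b_{x_0}>Q^{1/2}$. Join it to $z$ by cells $x_0\approx x_1\approx\dots\approx x_{4L_1}=z$ in $\La(z,L_1+3)$. Every cell $y$ of $\La(z,3L_1)$ has $b_y\le\min\{H,N\}$, by the height bound and regularity. Moreover $\nu\min\{H,N\}\le Q^{2\delta}$. So the right side of \eqref{life} is at most $CQ^{2\delta}\ell_x$ along the path. By \eqref{birth},
\[
b_{x_{i+1}}\ge\min\{c_0N,\ cQ^{-2\delta}b_{x_i}-CA\}.
\]
Therefore $b_z\ge cQ^{1/2-8\delta L_1}=cQ^{3/10}\ge Q^{1/4}$, which proves the claim.

Consider the nearest-neighbor component of the cell $0$ among the populated cells. It is finite. Its exterior boundary consists of the cells outside it that are nearest neighbors of it and can be joined to infinity without meeting it. The exterior boundary of a finite connected subset of $\Z^d$, $d\ge2$, is connected when diagonal steps are allowed \cite{Ti13}. So our boundary is $\sim$-connected, and by the claim all its cells are spoiled. It contains a cell $(ka,0,\dots,0)$ with $k\ge1$ and a cell on the negative first axis. By Lemma~\ref{lem-defect}, the probability of this is at most the cost times $C\sum_{k\ge1}(1+ka)^{-2}$, which tends to zero as $Q\to\infty$.
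\end{proof}

It remains to prove Proposition~\ref{prop-sir}. Constants may now also depend on $\mu,\alpha,\alpha'$. We consider models in which the cells independently receive finitely many nodes $v$ with lifetimes $\zeta_v\in(0,\infty]$. As before, an edge $(v,u)$ is open if $e_{vu}<\zeta_v$. A model \emph{percolates} if it has an infinite open self-avoiding path with positive probability.

Let $\mathsf S(\mu,\alpha)$ be the model with Poisson nodes of intensity $\mu$ and exponential lifetimes of mean $\alpha$. By the Mecke formula, it percolates if $\alpha>\ac(\mu)$ and does not if $\alpha<\ac(\mu)$. For $0<\alpha'<\alpha$ and an integer $K$ we define two perturbations.
\begin{itemize}
\item In $\mathsf U$, we take $\mathsf S(\mu,\alpha')$ and, in each cell independently with probability $K^{-11}$, make all lifetimes infinite.
\item In $\mathsf L$, we take $\mathsf S(\mu,\alpha)$ with each cell conditioned to have at most $K$ nodes, and then empty each cell independently with probability $K^{-11}$.
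\end{itemize}
Then $\mathsf U$ dominates $\mathsf S(\mu,\alpha')$, and $\mathsf L$ is dominated by $\mathsf S(\mu,\alpha)$.

\begin{lem}[Replacement]\label{lem-replace}
For all large $K$, if $\mathsf U$ percolates, then so does $\mathsf L$.
\end{lem}

\begin{proof}
Fix $n<m$ and keep only the cells of $\La(0,m+2)$. Add a sink, and an edge to the sink from every node whose cell is not in $\La(0,m)$. These edges are open according to the usual rule. Let $\mathcal E$ be the event that an open path leads from a node in $\La(0,n)$ to the sink. An edge from a given node is open with probability at least $\alpha'/(1+\alpha')$. So in both models, the probability that an open path from $\La(0,n)$ leaves $\La(0,m)$ lies between $\P(\mathcal E)$ and $(1+1/\alpha')\P(\mathcal E)$. It thus suffices to show, for large $K$ and all $n<m$, that $\mathcal E$ is at least as likely in $\mathsf L$ as in $\mathsf U$.

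We change the law of one cell $x$ at a time. Condition on the nodes outside $x$, their lifetimes and the edges among them and to the sink. We may assume that $\mathcal E$ fails when $x$ is empty. Let $\mathcal A$ be the set of nodes reached from $\La(0,n)$ without using $x$. Let $\mathcal B$ consist of the sink and the nodes from which it is reached without using $x$.

For a position $y$ in $x$, let $f(y)$ be the probability that a node at $y$ receives an open edge from $\mathcal A$, with $f\equiv1$ if $x\in\La(0,n)$. Let $g(y)$ be the indicator that a node at $y$ has a neighbor in $\mathcal B$. With $\langle\cdot\rangle$ denoting the average over the cell, put
\[
\Phi=\langle fg\rangle+\langle f\rangle\langle g\rangle .
\]
Let $\pi_k(\alpha)$ be the conditional probability of $\mathcal E$ when $x$ receives $k$ independent uniform nodes with lifetimes of mean $\alpha\in(0,\infty]$. It is increasing in $k$ and $\alpha$, and $\pi_0=0$. A successful path has a first and a last node in $x$, and any two nodes of $x$ are neighbors. Hence
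\begin{equation}\label{pi}
\pi_k(\infty)\le k^2\Phi\qquad\text{and}\qquad\pi_2(\alpha')\ge c\Phi .
\end{equation}
We now estimate how the probability of $\mathcal E$ responds to a change in the law of $x$.

By the first bound in \eqref{pi}, emptying $x$ or making its lifetimes infinite with probability $K^{-11}$ changes it by at most $CK^{-11}\Phi$. Conditioning on at most $K$ nodes changes it by at most $(C^K/K!)\Phi$. Raising the intensity from $\mu$ to $\mu+K^{-5}$ increases it by at most $CK^{-5}\Phi$. This last increase is also at least $cK^{-10}\Phi$. To see this, use the second bound in \eqref{pi} on the event that $x$ has no original node and exactly two added nodes.

Finally, suppose that every other cell has at most $K$ nodes. If $x$ has at most two nodes, each of them has $j\le CK$ outgoing edges. Couple the lifetimes for $\alpha'$ and $\alpha$ by scaling. The probability that none of these $j$ edges is open at $\alpha'$, while a prescribed one is open at $\alpha$, is at least
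\[
\frac1j\Big(\frac1{1+j\alpha'}-\frac1{1+j\alpha}\Big)\ge cK^{-2}.
\]
For one node we prescribe an edge to $\mathcal B$. For two nodes we prescribe the edge from the first to the second, and an edge from the second to $\mathcal B$. This gives
\[
\pi_1(\alpha)-\pi_1(\alpha')\ge cK^{-2}\langle fg\rangle\qquad\text{and}\qquad\pi_2(\alpha)-\pi_2(\alpha')\ge cK^{-4}\langle f\rangle\langle g\rangle .
\]
So raising $\alpha'$ to $\alpha$ in $x$ increases the probability of $\mathcal E$ by at least $cK^{-4}\Phi$.

Let $\mathsf M$ be the model $\mathsf S(\mu+K^{-5},\alpha')$ with each cell conditioned to have at most $K$ nodes. First change the cells one by one from $\mathsf U$ to $\mathsf M$. Each change gains at least $(cK^{-10}-CK^{-11}-C^K/K!)\Phi$. Then change them one by one from $\mathsf M$ to $\mathsf L$. During this second stage all cells have at most $K$ nodes, so each change gains at least $(cK^{-4}-CK^{-5}-C^K/K!)\Phi$. Both quantities are non-negative for large $K$.
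\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-sir}]
The expected number of open self-avoiding paths of length $n$ from $o$ is $(\mu\kappa_1\alpha/(1+\alpha))^n$, so $\ac(\mu)>0$. For finiteness we use the standard comparison with site percolation. Explore from $o$, on the event $\zeta_o\ge\sqrt\alpha$. Examine each node $u$ only once, from an accepted neighbor $v$, and accept it if $e_{vu}<\sqrt\alpha\le\zeta_u$. Nodes are accepted independently, with a probability that tends to one as $\alpha\to\infty$. The accepted nodes are reached by open paths, and form the cluster of $o$ in a thinned Gilbert graph. For large $\alpha$ this graph is supercritical, so $\ac(\mu)<\infty$.

We now construct chase-escape, on its original time scale, from independent standard exponential variables $e_{vu}$ and $\zeta_v^0$. A node $v$ is patched when its number of knight neighbors, integrated since its infection, reaches $\zeta_v^0$. It attempts to infect $u$ at time $e_{vu}/\laI$ after its own infection, unless it has been patched before. Let $k_v$ be its number of neighbors in $\XW$, and $k_v'$ its total number of neighbors. Then $v$ stays infected for a time between $\zeta_v^0/k_v'$ and $\zeta_v^0/k_v$. So the set of nodes ever infected lies between the sets reached from $o$ by open paths in a \emph{lower graph} and an \emph{upper graph}, whose lifetimes are $\laI\zeta_v^0/k_v'$ and $\laI\zeta_v^0/k_v$ respectively.

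We also need an elementary case of domination by product measures \cite{LSS97}. Suppose that cells are \emph{exceptional} independently with probability $\pi$, and call $x$ \emph{affected} if some $y\sim x$ is exceptional. Then the affected cells are dominated by an independent set of density $n_+\pi^{1/n_+}$. Indeed, write the indicator that $y$ is exceptional as $\prod_{x\sim y}\chi_{y,x}$, with independent Bernoulli variables of mean $\pi^{1/n_+}$. An affected cell $x$ has $\max_{y\sim x}\chi_{y,x}=1$, and these maxima are independent.

(1) Choose $\alpha_0<\alpha'<\alpha<\ac(\mu)$, then $\eta$ with $\alpha_0\le(1-\eta)^2\alpha'$, and then $K$ as in Lemma~\ref{lem-replace}. Since $\mathsf S(\mu,\alpha)$ does not percolate, neither does $\mathsf L$, and hence neither does $\mathsf U$. Call $y$ exceptional if it has fewer than $(1-\eta)qM$ points of $\XW$. The probability of this tends to zero as $M\to\infty$. In unaffected cells, $k_v\ge(1-\eta)^2M\ge\laI/\alpha'$. So for large $M$ the upper graph on $\XS$ is dominated by $\mathsf U$, and almost surely has no infinite open path. Adding the node $o$ does not change this, and $\P(G)=0$.

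(2) Choose $\ac(\mu)<\alpha'<\alpha<\alpha_0$ and $\eta$ with $(1+\eta)^2\alpha\le\alpha_0$. Then $\mathsf U$ percolates, and so does $\mathsf L$ for large $K$. Work with the stationary network, and split $\XS$ into independent Poisson processes $X'$ and $X''$, where $X'$ has intensity $\mu$. Call $y$ exceptional if it has more than $K$ points of $X'$, or more than $(1+\eta)q(M+N)+J$ points of $X''\cup\XW$. This has probability $\pi\le C^K/K!+e^{-cJ}$, uniformly in $M$ and $N$. Fix $K$ and then $J$ so large that $n_+\pi^{1/n_+}\le K^{-11}$. In unaffected cells,
\[
k_v'\le(1+\eta)^2(M+N)+n_+(K+J)\le\laI/\alpha,
\]
provided that the constant $C$ in the statement is at least $\alpha n_+(K+J)$.

Given the set of exceptional cells, the configurations of $X'$ in the other cells are independent Poisson processes conditioned to have at most $K$ points. Therefore the lower graph dominates $\mathsf L$, and it percolates. By the Mecke formula, with positive probability the lower graph on $\XS\cup\{o\}$ has an infinite open path from $o$. Hence $\P(G)>0$.
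\end{proof}

\begin{thebibliography}{CHJW24}

\bibitem[AG91]{AG91}
M.~Aizenman and G.~Grimmett.
Strict monotonicity for critical points in percolation and ferromagnetic models.
\emph{J. Stat. Phys.}, 63:817--835, 1991.

\bibitem[B+25]{B+25}
E.~Bailey, E.~Beckman, S.~Hern\'andez-Torres, M.~Junge, A.~Kumar, A.~Lee, D.~Li, tahda queer, A.~Raufov, L.~Reeves, and O.~Rondel.
Chase-escape with conversion as a multiple sclerosis lesion model.
arXiv:2507.21235, 2025.

\bibitem[BHJR22]{BHJR22}
E.~Bernstein, C.~Hamblen, M.~Junge, and L.~Reeves.
Chase-escape on the configuration model.
\emph{Electron. Commun. Probab.}, 27:1--14, 2022.

\bibitem[Bor14]{Bo14}
C.~Bordenave.
Extinction probability and total progeny of predator-prey dynamics on infinite trees.
\emph{Electron. J. Probab.}, 19(20):1--33, 2014.

\bibitem[CHJW24]{CHJW24}
E.~Cali, A.~Hinsen, B.~Jahnel, and J.-P. Wary.
Chase-escape in dynamic device-to-device networks.
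\emph{J. Appl. Probab.}, 61, 2024.

\bibitem[DJT20]{DJT20}
R.~Durrett, M.~Junge, and S.~Tang.
Coexistence in chase-escape.
\emph{Electron. Commun. Probab.}, 25(22):1--14, 2020.

\bibitem[EK86]{EK86}
S.N. Ethier and T.G. Kurtz.
\emph{Markov Processes: Characterization and Convergence}.
Wiley, 1986.

\bibitem[FS21]{FS21}
T.~Finn and A.~Stauffer.
Coexistence in competing first passage percolation with conversion.
arXiv:2108.10559, 2021.

\bibitem[Hal85]{Ha85}
P.~Hall.
On continuum percolation.
\emph{Ann. Probab.}, 13:1250--1266, 1985.

\bibitem[HJCW20]{HJCW20}
A.~Hinsen, B.~Jahnel, E.~Cali, and J.-P. Wary.
Phase transitions for chase-escape models on Poisson--Gilbert graphs.
\emph{Electron. Commun. Probab.}, 25, 2020.
Statement numbers refer to arXiv:1911.02622.

\bibitem[Kor05]{Ko05}
G.~Kordzakhia.
The escape model on a homogeneous tree.
\emph{Electron. Commun. Probab.}, 10:113--124, 2005.

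\bibitem[LP17]{LP17}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}.
Cambridge University Press, 2017.

\bibitem[LSS97]{LSS97}
T.M. Liggett, R.H. Schonmann, and A.M. Stacey.
Domination by product measures.
\emph{Ann. Probab.}, 25(1):71--95, 1997.

\bibitem[Sel83]{Se83}
T.~Sellke.
On the asymptotic distribution of the size of a stochastic epidemic.
\emph{J. Appl. Probab.}, 20:390--394, 1983.

\bibitem[SS19]{SS19}
V.~Sidoravicius and A.~Stauffer.
Multi-particle diffusion limited aggregation.
\emph{Invent. Math.}, 218:491--571, 2019.

\bibitem[Tim13]{Ti13}
\'A.~Tim\'ar.
Boundary-connectivity via graph theory.
\emph{Proc. Amer. Math. Soc.}, 141:475--480, 2013.

\bibitem[TKL18]{TKL18}
S.~Tang, G.~Kordzakhia, and S.P. Lalley.
Phase transition for the chase-escape model on 2D lattices.
arXiv:1807.08387, 2018.

\end{thebibliography}
\end{document}
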